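# Superpolynomially many semifields in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kantor asked whether the number of isotopy classes of semifields of order $N$ fails to be bounded by a polynomial in $N$. Kantor and Williams proved this in characteristic 2, and the case of odd order has remained open. We prove it in every characteristic $p$. If $q$ is a power of $p$, $k\ge3$ and $N=q^{2^k}$, we construct at least $qN^{k-2}/(9\log_pN)$ pairwise non-isotopic semifields of order $N$. For $q=p$ this exceeds $N^{\log_2\log_pN-3}$, which also improves on the Kantor–Williams growth rate when $p=2$. The semifields are explicit and two-dimensional over a nucleus.

## 1. Introduction

A finite *presemifield* is a finite abelian group with a biadditive multiplication without zero divisors. It is a *semifield* if it has an identity. Two presemifields are *isotopic* if there are additive bijections $\alpha,\beta,\gamma$ with $\gamma(x\circ y)=\alpha(x)\circ'\beta(y)$. Every presemifield is isotopic to a semifield.

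Let $I(N)$ be the number of isotopy classes of semifields of order $N$. By Albert's theorem [1], this is also the number of isomorphism classes of semifield planes of order $N$. Kantor [7, 8] raised the question of whether $I(N)$ grows superpolynomially.

### Previous results

**Even order.** Kantor and Williams [9] answered the question in characteristic 2. Their semifields of order $N=2^n$ have one free field element for each step in a chain of subfields of odd index. The exponent of $N$ in their count is largest when $n$ is a power of 3, where it is about $\log_3n$.

**Odd order.** Göloğlu and Kölsch obtained roughly $N^{1/4}$ commutative semifields [2] and, for suitable orders, roughly $N^{2/3}$ Taniguchi semifields [3]. In November 2026, Kölsch, Santonastaso and Zhou [11] described Kantor's question for odd order as "still wide open", noting that the best known bound, that of [3], was not even linear in $N$. Their own iterative construction gives large families but does not reach a superpolynomial count.

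Other recent constructions include those of Sheekey [15] from skew polynomial rings, Micheli and Papikian [12, 13] from Drinfeld modules, and Nagy and Zhou [14] in prime dimensions. These do not settle the question either.

### New results

**Theorem 1.1.** *Let $q$ be a power of a prime $p$, let $k\ge 3$, and put $N=q^{2^k}$. There are at least*
$$\frac{q\,N^{k-2}}{9\log_pN}$$
*pairwise non-isotopic semifields of order $N$ whose center, left nucleus and middle nucleus have order $q$, and whose right nucleus has order $\sqrt N$.*

**Corollary 1.2.** *Let $p$ be any prime and $N=p^n$. If $k\ge3$ and $2^k$ divides $n$, then $I(N)\ge N^{k-2}/(5n)$. In particular, if $n\ge 8$ is a power of $2$, then*
$$I(N)>N^{\log_2\log_pN-3}.$$
*Thus, for every prime $p$, the function $I(p^n)$ is not bounded by any polynomial in $p^n$.*

*Proof.* Apply Theorem 1.1 with $q=p^{n/2^k}\ge2$, and note that $5n<2^n\le N$ for $n\geq 8$. ∎

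This answers Kantor's question in every odd characteristic. The bound is already superlinear in dimension 8, where it reads $I(p^8)\ge p^9/72$. In characteristic 2, the best exponent rises from about $\log_3 n$ to about $\log_2n$.

Dividing the bound by 6 gives a lower bound for the number of Knuth orbits [10]. The theorem also gives superpolynomially many inequivalent $\mathbb F_q$-linear maximum rank distance codes of $2^k\times2^k$ matrices with minimum distance $2^k$, because such codes correspond to semifields [15].

### The idea

We construct additive groups of $2\times2$ matrices over the top field of a tower of quadratic extensions. To show that the determinant has no nontrivial zero, we take its trace to each field of the tower in turn, starting from the bottom. Each trace reduces to an anisotropic binary quadratic form once the previous traces vanish.

Two known ideas are used. The underlying spread set has the form obtained by iterating the lift of Hiramine, Matsumoto and Oyama [4, 5]; see also [6]. To its determinant we add, at every level, an alternating term $v\operatorname{Tr}(\ell)-\ell\operatorname{Tr}(v)$, in the manner of Kantor and Williams [9]. Their argument depends on the identity $\operatorname{Tr}(z^2)=\operatorname{Tr}(z)^2$, which is special to characteristic 2. The new point is that the norm forms along a quadratic tower can replace this identity. Each level then contributes about $N$ choices, while the group of possible equivalences has size only polynomial in $N$.

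## 2. Spread sets

Let $K$ be a finite field of characteristic $p$. A *spread set* over $K$ is an additive subgroup $U\subset\operatorname{Mat}_2(K)$ of order $|K|^2$ whose nonzero elements are invertible. For each $x\in K^2$ there is then a unique $M(x)\in U$ with first column $x$. The product
$$x\circ y=M(x)\,y$$
makes $K^2$ a presemifield. We call two spread sets isotopic if their presemifields are.

The next lemma is standard (see [15, Prop. 3]). We include a proof. Field automorphisms act on matrices entrywise.

**Lemma 2.1.** *Let $U,U'$ be spread sets over $K$ that are not $K$-subspaces.*

1. *For $0\ne X\in U$, the centralizer of $UX^{-1}$ in $\operatorname{End}_{\mathbb F_p}(K^2)$ is $K$.*
2. *If $U$ and $U'$ are isotopic, then $U'=AU^\rho B$ for some $A,B\in\operatorname{GL}_2(K)$ and $\rho\in\operatorname{Aut}K$.*

*Proof.* (1) We have $UX^{-1}y=K^2$ for every $y\neq0$. By Schur's lemma and Wedderburn's theorem, the centralizer $C$ is a field, and it contains $K$. If $C\ne K$, then $K^2$ is one-dimensional over $C$, so $UX^{-1}\subseteq C$. Comparing orders gives $U=CX$, which is a $K$-subspace. This is a contradiction.

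(2) An isotopism $(\alpha,\beta,\gamma)$ gives $U'=\gamma U\beta^{-1}$. Fix $0\ne X\in U$ and put $X'=\gamma X\beta^{-1}\in U'$. Then $U'X'^{-1}=\gamma(UX^{-1})\gamma^{-1}$. By (1), $\gamma$ normalizes $K$, so it is semilinear with respect to some $\rho\in\operatorname{Aut}K$. So is $\beta=X'^{-1}\gamma X$. Writing $\gamma(y)=Ay^\rho$ and $\beta(y)=B^{-1}y^\rho$ gives the claim. ∎

## 3. The construction

Fix a prime power $q$ and an integer $m\ge1$. Consider the tower
$$\mathbb F_q=K_0\subset K_1\subset\dots\subset K_m=K,\qquad |K_i|=q^{2^i}.$$
Put $T_i=\operatorname{Tr}_{K/K_i}$, so that $T_m$ is the identity. For $1\le j\le m$, let $\sigma_j$ be the nontrivial automorphism of $K_j/K_{j-1}$. Write
$$t_j(w)=w+\sigma_j(w),\qquad \nu_j(w)=w\,\sigma_j(w)$$
for the trace and norm of this extension. For $1\le j<m$, fix $\eta_j\in K_{j+1}\setminus K_j$.

We use two facts about traces.

**(T1)** The map $T_j$ is $K_j$-linear and onto $K_j$. For $i\le j$ we have $T_i=\operatorname{Tr}_{K_j/K_i}\circ T_j$, so $T_j(z)=0$ implies $T_i(z)=0$.

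**(T2)** For $1\le j<m$, the map $v\mapsto(T_j(v),T_j(\eta_jv))$ sends $K$ onto $K_j^2$, with kernel $\ker T_{j+1}$.

Fact (T2) holds because $\{1,\eta_j\}$ is a basis of $K_{j+1}/K_j$ and the trace form is nondegenerate.

The construction depends on the following data:

* nonzero elements $\theta_j\in K_j$ with $t_j(\theta_j)=0$, for $1\le j\le m$;
* an additive map $\psi:K_1\to K_1$ such that $Q(w):=t_1(w\,\psi(w))$ is nonzero for all $w\ne0$;
* arbitrary elements $a_0,\dots,a_m,b_0,\dots,b_m\in K$.

For example, one may take $\psi(w)=c\,\sigma_1(w)$ with $c\in K_1$ and $t_1(c)\ne0$.

For $(u,v)\in K^2$ put
$$w_j=T_j(\eta_jv)\quad(1\le j<m),\qquad w_m=u,\qquad \ell_i=a_iu+b_iv\quad(0\le i\le m).$$
Define additive maps $f,g:K^2\to K$ by
$$
\begin{aligned}
f(u,v)&=\psi(T_1(v))+\sum_{j=1}^{m-1}\theta_j\eta_j\,\sigma_j(w_j)+\sum_{i=0}^m\bigl(T_i(\ell_i)-b_iT_i(v)\bigr),\\
g(u,v)&=\theta_m\,\sigma_m(u)-\sum_{i=0}^m a_iT_i(v),
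\end{aligned}
$$
and set
$$M(u,v)=\begin{pmatrix}u&-f(u,v)\\ v&g(u,v)\end{pmatrix},\qquad h(u,v)=\det M(u,v).$$

**Theorem 3.1.** *For every choice of the data, $U=\{M(u,v):u,v\in K\}$ is a spread set over $K$. Moreover, for $0\le l<m$,*
$$T_l(h(u,v))=0\iff T_{l+1}(v)=0.\tag{3.1}$$

Expanding $h=ug+vf$ gives
$$h=v\,\psi(T_1(v))+\sum_{j=1}^mH_j+\sum_{i=0}^mP_i,\tag{3.2}$$
where
$$H_j=\theta_j\eta_j\,v\,\sigma_j(w_j)\quad(j<m),\qquad H_m=\theta_m\nu_m(u),\qquad P_i=v\,T_i(\ell_i)-\ell_i\,T_i(v).$$

**Lemma 3.2.**

1. *For all $(u,v)$, we have $T_0(h)=Q(T_1(v))$.*
2. *If $1\le l\le m$ and $T_l(v)=0$, then $T_l(h)=\theta_l\,\nu_l(w_l)$.*

*Proof.* By $K_j$-linearity of $T_j$, we have $T_j(H_j)=\theta_j\nu_j(w_j)$ for $1\le j\le m$. Since $\nu_j(w_j)\in K_{j-1}$, it follows that
$$T_{j-1}(H_j)=t_j(\theta_j)\,\nu_j(w_j)=0.$$
Also,
$$T_i(P_i)=T_i(v)T_i(\ell_i)-T_i(\ell_i)T_i(v)=0.$$
By (T1), for all $(u,v)$ we therefore have
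$$T_l(H_j)=0\quad(l<j),\qquad T_l(P_i)=0\quad(l\le i).\tag{3.3}$$

For $l=0$, only the first term of (3.2) remains. Its trace is $t_1\bigl(T_1(v)\,\psi(T_1(v))\bigr)=Q(T_1(v))$. This proves (1).

Now let $l\geq1$ and suppose $T_l(v)=0$. Then $T_i(v)=0$ for all $i\le l$, so the first term of (3.2) vanishes. For $j<l$ we have $H_j\in vK_{j+1}\subseteq vK_l$. For $i<l$ we have $P_i=vT_i(\ell_i)\in vK_l$. All these terms are killed by $T_l$, because $T_l(v)=0$. By (3.3), the only remaining contribution is $T_l(H_l)=\theta_l\nu_l(w_l)$. This proves (2). ∎

*Proof of Theorem 3.1.* We prove (3.1) by induction on $l$. The case $l=0$ is Lemma 3.2(1).

Let $1\le l<m$. If $T_l(h)=0$, then $T_{l-1}(h)=0$, so $T_l(v)=0$ by induction. Lemma 3.2(2) gives $w_l=0$, and (T2) gives $T_{l+1}(v)=0$. Conversely, if $T_{l+1}(v)=0$, then $T_l(v)=w_l=0$ by (T2), so $T_l(h)=0$ by Lemma 3.2(2).

Finally, suppose $h(u,v)=0$. By (3.1) with $l=m-1$, we have $v=0$. Then $0=h=\theta_m\nu_m(u)$, so $u=0$. Thus every nonzero element of the additive group $U$ is invertible, and $|U|=|K|^2$. ∎

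Since $g(u,0)=\theta_m\sigma_m(u)$ is not $K$-linear, $U$ is never a $K$-subspace. Hence Lemma 2.1 applies to all these spread sets.

## 4. The size of the family

From now on assume $m\ge2$, and put
$$r=|K|=p^e,\qquad N=r^2=q^{2^{m+1}}.$$

There are $(q-1)(q^2-q)/2$ anisotropic quadratic forms $Q:K_1\to K_0$. Indeed, in a fixed basis they are the nonzero multiples of the homogenized monic irreducible quadratic polynomials. Each has the form $Q(w)=\beta(w,w)$ for a $K_0$-bilinear form $\beta$, not necessarily symmetric. By nondegeneracy of the trace form, $Q(w)=t_1(w\,\psi_Q(w))$ for some $K_0$-linear map $\psi_Q$. Fix one such $\psi_Q$ for each $Q$.

Let $\mathcal F$ be the set of spread sets of Theorem 3.1 for which $\psi$ is one of the $\psi_Q$ and $a_0\ne0$. Every member of $\mathcal F$ is a $K_0$-subspace.

**Lemma 4.1.** *We have*
$$|\mathcal F|=\tfrac12\,q(q-1)^2\,(r-1)\,N^m\prod_{i=0}^{m-1}\bigl(1-q^{-2^i}\bigr).$$

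*Proof.* The map $v\mapsto T_i(b_iv)-b_iT_i(v)$ is additive in $b_i$ and vanishes when $b_i\in K_i$. So $U$ depends only on $Q$, the $\theta_j$, the $a_i$, and the cosets $b_i+K_i$. We show that $U$ determines all of these.

The set $U$ determines the functions $f$, $g$ and $h$. By Lemma 3.2, (T1) and (T2), the function $h$ determines $Q$ and every $\theta_j$. Hence $U$ determines the two maps
$$v\mapsto\sum_{i=0}^m a_iT_i(v),\qquad v\mapsto\sum_{i=0}^m\bigl(T_i(b_iv)-b_iT_i(v)\bigr).$$
By additivity in the parameters, it suffices to show that the first map vanishes only if all $a_i=0$, and the second only if all $b_i\in K_i$.

We use the linear independence of distinct automorphisms of $K$. Let $\tau_i$ generate $\operatorname{Gal}(K/K_i)$. It occurs in $T_i$ but in no $T_j$ with $j>i$. If $i$ is the least index with $a_i\ne0$, then $\tau_i$ has coefficient $a_i\neq0$ in the first map. If $i$ is the least index with $b_i\notin K_i$, then $\tau_i$ has coefficient $\tau_i(b_i)-b_i\ne0$ in the second map. This proves the claim.

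The numbers of choices are:

* $q(q-1)^2/2$ for $Q$;
* $\prod_{i=0}^{m-1}(|K_i|-1)$ for the $\theta_j$;
* $(r-1)r^m$ for the $a_i$;
* $\prod_{i=0}^{m-1}(r/|K_i|)$ for the cosets $b_i+K_i$.

Their product is the stated number. ∎

This already answers Kantor's question. By Lemma 2.1, an isotopy class contains at most $er^8=eN^4$ members of $\mathcal F$, whereas $|\mathcal F|\ge N^m$ and $m$ is arbitrary. The next section gives the sharper bound of Theorem 1.1.

## 5. Isotopisms within the family

We first show that the trace $T_0$ can be recovered from the spread set, up to a factor in $K_0^\times$.

**Lemma 5.1.** *Let $U\in\mathcal F$ and $c\in K^\times$. The set*
$$Z_c=\{(u,v)\in K^2: T_0(c\,h(u,v))=0\}$$
*is an additive subgroup if and only if $c\in K_0$.*

*Proof.* If $c\in K_0$, then $Z_c=\{(u,v):T_1(v)=0\}$ by (3.1), and this is a subgroup. Otherwise choose $j\ge1$ with $c\in K_j\setminus K_{j-1}$, and suppose that $Z_c$ is a subgroup.

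*Case $j\ge2$.* Let $Y=\{(u,v):T_j(v)=0\}$. The map $w_j:Y\to K_j$ is a surjective homomorphism, by (T2) if $j<m$ and trivially if $j=m$. By Lemma 3.2(2), on $Y$ we have
$$T_0(ch)=\operatorname{Tr}_{K_{j-1}/K_0}\bigl(\kappa\,\nu_j(w_j)\bigr),\qquad \kappa=t_j(c\theta_j)=\theta_j\bigl(c-\sigma_j(c)\bigr)\ne0.$$
Therefore
$$w_j(Z_c\cap Y)=\{w\in K_j:\operatorname{Tr}_{K_{j-1}/K_0}(\kappa\,\nu_j(w))=0\}$$
is a subgroup of $K_j$.

Put $d=|K_{j-1}|\ge q^2$. Each nonzero element of $K_{j-1}$ is the norm of $d+1$ elements of $K_j$. So this subgroup has order
$$1+\Bigl(\frac dq-1\Bigr)(d+1)=\frac dq\,(d+1-q).$$
The factor $d+1-q$ exceeds 1 and is prime to $p$. This is impossible for a subgroup of a $p$-group.

*Case $j=1$.* Since $1$ and $c$ are linearly independent over $K_0$, we can choose $v$ with $T_0(v)=0$ and $T_0(cv)=1$. By (3.2),
$$h(u,v)-h(0,v)=H_m+\sum_{i=0}^m\bigl(vT_i(a_iu)-a_iu\,T_i(v)\bigr).$$
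As in (3.3), $T_1$ kills the summands with $i\ge1$. It also kills $H_m$, because $m\ge2$. Since $c\in K_1$, we obtain
$$T_0(c\,h(u,v))=T_0(c\,h(0,v))+T_0(a_0u).$$
As $a_0\ne0$, there are $u,u'$ with $(u,v)\in Z_c$ and $(u',v)\notin Z_c$. But $(u'-u,0)\in Z_c$, since $T_1(h(u'-u,0))=0$ by (3.1). This is a contradiction. ∎

**Proposition 5.2.** *Let $U,U'\in\mathcal F$, and suppose that $U'=AU^\rho B$ with $A,B\in \operatorname{GL}_2(K)$ and $\rho\in\operatorname{Aut}K$. Then $A$ and $B$ are upper triangular, and*
$$\det(AB)\in K_0^\times,\qquad A_{22}B_{11}\in K_1^\times.$$

*Proof.* Put $\varphi(X)=AX^\rho B$ and $\lambda=\det(AB)$. The automorphism $\rho$ preserves every $K_i$ and commutes with every $T_i$. Hence
$$T_0(\det\varphi(X))=T_0\bigl(\lambda^{\rho^{-1}}\det X\bigr)^\rho.$$
The zeros of $T_0\circ\det$ in $U'$ form a subgroup, and $\varphi:U\to U'$ is an additive bijection. Lemma 5.1, applied to $U$, shows that $\lambda\in K_0$.

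It follows that $T_l(\det\varphi(X))=\lambda\,T_l(\det X)^\rho$ for every $l$. Applying (3.1) to both $U$ and $U'$ gives
$$T_l(X_{21})=0\iff T_l(\varphi(X)_{21})=0\qquad(X\in U,\ 1\le l\le m).\tag{5.1}$$

Let $\mathfrak b$ be the space of upper triangular matrices in $\operatorname{Mat}_2(K)$. By (5.1) with $l=m$, we have $\varphi(U\cap\mathfrak b)\subseteq\mathfrak b$. The elements of $U\cap\mathfrak b$ are
$$M(u,0)=\begin{pmatrix}u&-L(u)\\0&\theta_m\sigma_m(u)\end{pmatrix},\qquad L(u)=\sum_{i=0}^mT_i(a_iu).$$
The automorphism $u\mapsto u^q$ has order $2^m\ge4$, so it differs from the identity and from $\sigma_m$. Its coefficient in $L$ is $a_0^q\ne0$. Thus the functions $u$, $\sigma_m(u)$ and $L(u)$ are linearly independent over $K$, and $U\cap\mathfrak b$ spans $\mathfrak b$ over $K$.

Since $\varphi$ is semilinear, $\varphi(\mathfrak b)\subseteq\mathfrak b$. Testing this on the three matrix units in $\mathfrak b$ gives
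$$A_{21}B_{11}=A_{21}B_{21}=A_{22}B_{21}=0.$$
As $A$ and $B$ are invertible, $A_{21}=B_{21}=0$.

Now $\varphi(X)_{21}=\mu X_{21}^\rho$, where $\mu=A_{22}B_{11}$. The entry $X_{21}$ takes every value in $K$ as $X$ ranges over $U$. By (5.1) with $l=1$, the $K_1$-linear functionals $z\mapsto T_1(z)$ and $z\mapsto T_1(\mu z)$ have the same kernel. They are therefore proportional over $K_1$, and nondegeneracy of the trace form gives $\mu\in K_1$. ∎

## 6. Proof of Theorem 1.1

Take $m=k-1\ge2$, so that $N=q^{2^k}$ and $\log_pN=2e$.

### The count

Fix $U\in\mathcal F$. By Lemma 2.1, each member of $\mathcal F$ isotopic to $U$ equals $AU^\rho B$ for a triple $(A,B,\rho)$ satisfying the conclusions of Proposition 5.2. Replacing $(A,B)$ by $(B_{11}A,\,B_{11}^{-1}B)$, we may assume $B_{11}=1$. There are then:

* $q^2-1$ choices for $A_{22}\in K_1^\times$;
* $r-1$ choices for $A_{11}$;
* $q-1$ choices for $B_{22}$, since $\det(AB)\in K_0^\times$;
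* $r^2=N$ choices for $(A_{12},B_{12})$;
* $e$ choices for $\rho$.

The group $K_0^\times$ acts freely on these triples by scaling $A$. This does not change $AU^\rho B$, because $U$ is a $K_0$-subspace. So each isotopy class contains at most
$$e\,(q^2-1)(r-1)\,N$$
members of $\mathcal F$. By Lemma 4.1, the number of isotopy classes is at least
$$\frac{q\,N^{m-1}}{2e}\cdot\frac{q-1}{q+1}\cdot\prod_{i=0}^{m-1}\bigl(1-q^{-2^i}\bigr).$$

Here $(q-1)/(q+1)\ge1/3$, and
$$\prod_{i\ge0}\bigl(1-q^{-2^i}\bigr)\ \ge\ \frac12\cdot\frac34\Bigl(1-\sum_{i\ge2}2^{-2^i}\Bigr)\ >\ \frac38\cdot\frac{14}{15}\ >\ \frac13.$$
This gives the bound $qN^{k-2}/(9\log_pN)$.

### The nuclei

Let $U\in\mathcal F$ and $0\ne X\in U$. Then $\mathcal C=UX^{-1}$ is the set of left multiplications of a semifield in the isotopy class of $U$, and this semifield is a $K_0$-algebra. By [15, Prop. 5], its left, middle and right nuclei are isomorphic, respectively, to
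$$\{A:A\mathcal C\subseteq\mathcal C\},\qquad\{B:\mathcal CB\subseteq\mathcal C\},\qquad\text{the centralizer of }\mathcal C,$$
all taken in $\operatorname{End}_{\mathbb F_p}(K^2)$. By Lemma 2.1(1), the right nucleus has order $|K|=\sqrt N$.

The first two fields are isomorphic to
$$J=\{A:AU\subseteq U\},\qquad J'=\{B:UB\subseteq U\}.$$
Both contain $K_0$. Since $J\subseteq UX^{-1}$ and $J'\subseteq X^{-1}U$, their nonzero elements lie in $\operatorname{GL}_2(K)$.

Let $0\ne A\in J$. By Proposition 5.2, $A$ is upper triangular, $A_{22}\in K_1$ and $\det A\in K_0$. Comparing first columns gives $A\,M(1,0)=M(A_{11},0)$. The lower right entries then give $A_{22}=\sigma_m(A_{11})$. Since $m\geq 2$, the involution $\sigma_m$ fixes $K_1$. Hence $A_{11}=A_{22}$ and $A_{22}^2\in K_0$.

Thus $A\mapsto A_{22}$ embeds $J$ as a subfield of $K_1$ that contains $K_0$ and whose squares all lie in $K_0$. This subfield is not $K_1$, because $K_1^\times$ is cyclic of order $q^2-1>2(q-1)$. So $|J|=q$.

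For $0\ne B\in J'$, Proposition 5.2 shows that $B$ is upper triangular with $B_{11}\in K_1$ and $\det B\in K_0$. From $M(1,0)B=M(B_{11},0)$ we get $B_{22}=\sigma_m(B_{11})=B_{11}$. The same argument gives $|J'|=q$.

Finally, the center contains $K_0$ and lies in the left nucleus, so it has order $q$. ∎

## 7. What remains open

The exponent in Corollary 1.2 grows with the power of 2 dividing $n$, so the result gives nothing for odd $n$. It also does not address the number of commutative semifields of odd order. Finally, for $n$ a power of 2, the gap between our lower bound $\log_pI(p^n)\ge n\log_2n-O(n)$ and the trivial upper bound $\log_p I(p^n)\le n^3$ is still large.
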